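# A short proof of the correlation kernel and bulk limit of the free fermion six vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Borodin, Petrov and Wheeler proved that the ascending FG process of the inhomogeneous free fermion six vertex model is determinantal, with a double contour integral kernel. They deduced that its bulk limit is an inhomogeneous discrete sine process. We prove both results directly from the vertex weights. A single path of the model is a random walk with explicit harmonic functions, and the kernel is obtained by interpolating these functions. The proof needs no Yang–Baxter equation, Bethe ansatz, Fock space, or formula for the symmetric functions $F$ and $G$.

## 1. Statements and background

### The model

Fix $N,T\ge1$. Consider the square grid with rows $t=1,\dots,T+N$, numbered upwards, and columns $a=1,2,\dots$. Write $(t,a)$ for the vertical edge in column $a$ just above row $t\ge0$. Write $\langle t,a\rangle$ for the horizontal edge in row $t$ just right of column $a\ge0$.

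Row $t$ carries real parameters $w_t,\omega_t$, and column $a$ carries $y_a,\eta_a$. For the top $N$ rows we also write $x_k=w_{T+k}$ and $\xi_k=\omega_{T+k}$. Assume
$$w_t<y_a<\omega_t<\eta_a\quad\text{for all }t,a,\tag{1}$$
$$\max_k x_k<\min_{t\le T}w_t,\qquad \inf_a(\eta_a-y_a)>0.\tag{2}$$
Parameters with the same name may coincide.

A *configuration* is a set of occupied edges such that each vertex has equally many occupied incoming edges (left, bottom) and outgoing edges (top, right). The left and top boundaries are empty. The occupied bottom edges are $S=\{(0,1),\dots,(0,N)\}$. Far to the right, exactly the horizontal edges of the top $N$ rows are occupied.

To a vertex with parameters $w,\omega,y,\eta$ attach the matrix
$$Q=\frac1{\eta-w}\begin{pmatrix}\eta-y&y-w\\ \eta-\omega&\omega-w\end{pmatrix},$$
with rows (left, bottom) and columns (top, right). The *plain weight* of the vertex is $1$ if it is empty, the corresponding entry of $Q$ if one path passes, and $\det Q=\frac{\omega-y}{\eta-w}$ if two paths pass. Put
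$$\rho_a(u)=\frac{u-\eta_a}{u-y_a}=1+\frac{\eta_a-y_a}{y_a-u}.$$
The *weight* of a vertex is its plain weight, multiplied by $\rho_a(x_k)$ if it lies in row $T+k$ and column $a$. Vertices far to the right then have weight $1$. The weight of a configuration is the product of its vertex weights. Let $Z$ be the total weight, and let $\mathbb P$ be the weight divided by $Z$.

**Comparison with [ABPW].** Put $\eta_a=s_a^{-2}y_a$, $\omega_t=\theta_t^{-2}w_t$ and $\xi_k=r_k^{-2}x_k$. Our weights become their $W$ and $\widehat W$. Suppose the occupied edges above each row $t\le T$ lie in the columns $\lambda^{(t)}_i+N+1-i$. By the definition of $F$ and $G$ as partition functions, such configurations have total weight
$$G_{\lambda^{(1)}}G_{\lambda^{(2)}/\lambda^{(1)}}\cdots G_{\lambda^{(T)}/\lambda^{(T-1)}}F_{\lambda^{(T)}}.$$
So these edges form the ascending FG process.

Their positivity hypothesis contains (1). Their convergence hypothesis is that $\rho_a(x_k)/\rho_a(w_t)<1-\delta$ for $t\le T$ and large $a$. By the identity
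$$1-\frac{\rho_a(c)}{\rho_a(c')}=\frac{\eta_a-y_a}{\eta_a-c'}\cdot\frac{c'-c}{y_a-c},\tag{3}$$
it forces $x_k<w_t$ and $\eta_a-y_a>\delta(\omega_t-w_t)$ for large $a$. Hence it implies (2).

### The theorems

Put $X(u)=\prod_{k\le N}(u-x_k)$, $Y(u)=\prod_{k\le N}(u-y_k)$, and
$$g_{t,a}(u)=\prod_{i=1}^t\frac{u-w_i}{u-\omega_i}\prod_{j=1}^a\frac{u-\eta_j}{u-y_j},$$
$$E_{(t,a)}=\frac{g_{t,a}}{u-\eta_a},\qquad E_{\langle t,a\rangle}=\frac{g_{t,a}}{u-w_t},\qquad E^*_{(t,a)}=\frac{y_a-\eta_a}{(u-y_a)\,g_{t,a}}.$$
The functions $E$ have poles only at $y$'s and $\omega$'s. The functions $E^*$ have poles only at $w$'s and $\eta$'s. All of them vanish at infinity.

For vertical edges $e=(t,a)$ and $e'=(t',a')$ define
$$U=\frac YX\,E_{e'},\qquad V=\frac XY\,E^*_e,\qquad K(e,e')=\frac1{(2\pi \mathrm i)^2}\oint_{\Gamma'}\oint_{\Gamma}\frac{U(u)V(v)}{u-v}\,du\,dv.\tag{4}$$
The contours are positively oriented circles, and only the parameters that occur in the integrand matter. The circle $\Gamma$ encloses the $y$'s and $\omega$'s but no $x_k$. The circle $\Gamma'$ encloses the $y$'s and $w_1,\dots,w_T$ but no $\eta_j$. If $t\le t'$ then $\Gamma$ surrounds $\Gamma'$, and if $t>t'$ then $\Gamma'$ surrounds $\Gamma$. For $t,t'\le T$ this is exactly the kernel $K_{\mathscr{AP}}$ of [ABPW].

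**Theorem 1.** *Under (1) and (2),*
$$Z=\frac{\prod_{l\le k\le N}(\xi_l-x_k)\prod_{i<j\le N}(\eta_i-y_j)}{\prod_{j,k\le N}(y_j-x_k)}\prod_{k\le N}\prod_{t\le T}\frac{x_k-\omega_t}{x_k-w_t}.\tag{5}$$
*For every finite set $A$ of vertical edges $(t,a)$ with $1\le t\le T+N$,*
$$\mathbb P(\text{all edges of }A\text{ are occupied})=\det[K(e,e')]_{e,e'\in A}.$$

Next let $w^\circ_i,\omega^\circ_i,y^\circ_j,\eta^\circ_j$, for $i,j\in\mathbb Z$, satisfy the inequalities (1), and let $\operatorname{Im}z>0$. The *inhomogeneous discrete sine kernel* is
$$K^z(t,a;t',a')=-\frac1{2\pi \mathrm i}\int_{\bar z}^{z}\frac{y^\circ_a-\eta^\circ_a}{(u-y^\circ_a)(u-\eta^\circ_{a'})}\prod_{j=a+1}^{a'}\frac{u-\eta^\circ_j}{u-y^\circ_j}\prod_{i=t+1}^{t'}\frac{u-w^\circ_i}{u-\omega^\circ_i}\,du.\tag{6}$$
Here $\prod_{m+1}^n$ means $1/\prod_{n+1}^m$ when $n<m$. The path crosses $\mathbb R$ once. If $t\le t'$, it crosses to the left of all parameters in the integrand. If $t>t'$, it crosses between the $\eta^\circ$'s and the other parameters.

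**Theorem 2.** *Fix $x_*<w_*<y_*<\omega_*<\eta_*$ and $z$ with $\operatorname{Im}z>0$.*

*(a) There is exactly one real pair $(\alpha,\tau)$ for which $z$ is a critical point of*
$$H(u)=-\log|u-x_*|+\tau\log|u-w_*|+(1-\alpha)\log|u-y_*|-\tau\log|u-\omega_*|+\alpha\log|u-\eta_*|,$$
*and $\alpha,\tau>0$.*

*(b) Suppose the four sequences equal their starred values at all but finitely many indices, and $x_*<\min_i w_i^\circ$. Put $t_N=\lfloor\tau N\rfloor$ and $a_N=\lfloor\alpha N\rfloor$. Give row $t\le T$ the parameters $w^\circ_{t-t_N},\omega^\circ_{t-t_N}$, give column $a$ the parameters $y^\circ_{a-a_N},\eta^\circ_{a-a_N}$, and put $x_k=x_*$, $\xi_k=\omega_*$. As $N\to\infty$ with $T-t_N\to\infty$,*
$$K\big((t+t_N,a+a_N),(t'+t_N,a'+a_N)\big)\longrightarrow K^z(t,a;t',a').$$

*(c) For arbitrary sequences satisfying (1), $K^z$ is the correlation kernel of a point process on $\mathbb Z^2$.*

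The condition on $x_*$ in (b) is just the convergence condition (2).

### Previous proofs, and what is new

Theorem 1 for $t,t'\le T$ is Theorem 6.7 of [ABPW], and (5) is their Cauchy identity in this parameter range. Theorem 2 contains their Theorems 10.9 and 11.3.

They prove the kernel formula twice.

- The first proof (Appendix B) applies the Eynard–Mehta theorem [EM, BR]. Its inputs are the Yang–Baxter equation and the skew Cauchy identity (§§2–3), a Bethe ansatz evaluation of $F_\lambda$ (Appendix A.1; compare [M]), and biorthogonality and Jacobi–Trudi formulas (§5). It then uses nested contour integrals, analytic continuation and the inverse of a Cauchy matrix.
- The second proof (§§7–8) constructs an inhomogeneous boson–fermion correspondence.

Some inputs have other derivations. Hamel and King [HK] use lattice paths for factorial Tokuyama identities. Naprienko [N] proves a Lindström–Gessel–Viennot lemma and determinantal identities for this vertex model. Bump, Hardt and Scrimshaw [BHS] give a Fock space treatment. Similar double integrals for dimers on other domains appear in [BT, BBG], and related nonperiodic Gibbs measures in [dT, BCT]. I know of no later proof of Theorem 1 itself.

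**The new contribution is the proof.** One linear identity, the exit formula (8), replaces the whole symmetric function theory. Its residues give the one-path propagator. Its sign at one real point controls the infinite strip. Its divided differences give both $Z$ and the kernel, so no explicit matrix inverse is computed. The same argument covers the top $N$ rows, for which [ABPW, Remark 1.10] left the contour integral underived. In the bulk limit, an ordering of three angles and a degree count replace the computations behind their Lemmas 10.3 and 10.4.

Several ingredients are known ideas. Lemma 3 is the Lindström–Gessel–Viennot lemma combined with a network form of the Eynard–Mehta theorem. The functions $E$ and $E^*$ extend the $\varphi_k$ and $\psi_k$ of [ABPW], and are analogues of the discrete exponentials in [Ke]. Matrices of type (9) are studied in [A]. Katori [Ka] derived kernels of noncolliding walks from martingales and interpolation polynomials. The saddle point method follows Okounkov [O]. No result from these papers is assumed below.

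## 2. Proof of Theorem 1

Let $P(e,f)$ be the total plain weight of single up-right paths from the edge $e$ to the edge $f$, with $P(e,e)=1$. Since $Q$ is stochastic, this is the probability that a random walk started at $e$ visits $f$. For sets of edges $B,B'$, let $P_{BB'}$ be the corresponding submatrix.

### Step 1. A finite rectangle

Let $L$ be large. The configurations with no occupied vertical edge beyond column $L$ are the configurations of the rectangle with $L$ columns, sources $S$, and sinks
$$R=\{\langle T+k,L\rangle:1\le k\le N\}.$$
Order $S$ from left to right and $R$ from top to bottom. Let $Z_L$ be the total weight of these configurations and $\mathbb P_L$ their normalized law. Then $Z_L\uparrow Z$, and $\mathbb P_L\to\mathbb P$ provided $0<Z<\infty$.

**Lemma 3.** *We have $Z_L=\det P_{SR}\cdot\prod_k g_{0,L}(x_k)$. If $Z_L\neq0$, then*
$$\mathbb P_L(A\text{ occupied})=\det\big(I-P_{AA}+P_{AR}P_{SR}^{-1}P_{SA}\big).\tag{7}$$

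*Proof.* In the rectangle, weights and plain weights differ by the constant factor $\prod_k g_{0,L}(x_k)$, so we work with plain weights.

Sweep a staircase cut across the rectangle, one vertex at a time, from the left and bottom sides to the top and right sides. List the edges crossing the cut from northwest to southeast. Passing a vertex replaces two neighbours (left, bottom) in this list by (top, right).

For one path, the transfer matrix of this move is the identity with one diagonal block $Q$. Its $N\times N$ minors equal $1$, an entry of $Q$, or $\det Q$ when zero, one or two paths pass the vertex. They vanish for impossible moves. So these minors form the transfer matrix for $N$ paths. By Cauchy–Binet, the total plain weight is $\det P_{SR}$.

This argument works for arbitrary matrices $Q$. Replace by zero each column of a matrix $Q$ that corresponds to an edge of $A$. It follows that the configurations avoiding $A$ have total plain weight $\det P'_{SR}$, where $P'$ counts paths avoiding $A$.

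Let $J(s,e)$ be the weight of paths from $s\in S$ to $e\in A$ that meet $A$ only at $e$. Splitting a path at its first visit to $A$ gives
$$P_{SA}=JP_{AA},\qquad P_{SR}=P'_{SR}+JP_{AR}.$$
Also $\det P_{AA}=1$, since $P_{AA}$ is unitriangular in a suitable order. A block row operation and the Schur complement formula now give
$$\det P'_{SR}=\det\begin{pmatrix}P_{SR}&P_{SA}\\P_{AR}&P_{AA}\end{pmatrix}=\det P_{SR}\cdot\det\big(P_{AA}-P_{AR}P_{SR}^{-1}P_{SA}\big).$$
So the last determinant is $\mathbb P_L(A\text{ empty})$. Inclusion–exclusion over the subsets of $A$ gives (7). ∎

### Step 2. The exit formula

For a rational function $f$, let $\ell(f)$ be minus the sum of its residues at the points of the set $\{\eta_1,\eta_2,\dots\}$.

**Lemma 4.** *For every edge $e'$ of the box with rows $1,\dots,t$ and columns $1,\dots,L$, boundary edges included,*
$$E_{e'}=\sum_{b\le L}P\big(e',(t,b)\big)\,E_{(t,b)}+\sum_{i\le t}P\big(e',\langle i,L\rangle\big)\,E_{\langle i,L\rangle}.\tag{8}$$
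*Consequently, for $e=(t,a)$ and $e'=(t',a')$ with $t'\le t$,*
$$P(e',e)=\ell(E_{e'}E^*_e).\tag{9}$$

*Proof.* Take the vertex in row $i$ and column $j$. Up to the common factor $g_{i,j}/((u-w_i)(u-\eta_j))$, the functions $E$ on its left, bottom, top and right edges are $u-y_j$, $u-\omega_i$, $u-w_i$ and $u-\eta_j$. The rows of $Q$ are the barycentric coordinates of $y_j$ and $\omega_i$ in the interval $[w_i,\eta_j]$. Therefore
$$\binom{u-y_j}{u-\omega_i}=Q\binom{u-w_i}{u-\eta_j}.$$
So $E$ is harmonic for the walk. Iterating until the walk leaves the box gives (8).

For (9), take $L\ge a,a'$, multiply (8) by $E_e^*$, and apply $\ell$. There are three kinds of terms.

- The products $E_{\langle i,L\rangle}E_e^*$, and $E_{(t,b)}E_e^*$ with $b>a$, have no pole at any $\eta_j$. So $\ell$ vanishes on them.
- The products $E_{(t,b)}E_e^*$ with $b<a$ have poles only at $\eta$'s and are $O(u^{-2})$. So $\ell$ vanishes on them too.
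- Finally, $E_eE_e^*=\frac1{u-y_a}-\frac1{u-\eta_a}$, on which $\ell$ equals $1$. ∎

### Step 3. The limit $L\to\infty$

Fix $c,c'$ with $\max x_k<c<c'<\min_{t\le T}w_t$. Fix a circle around all the $x_k$ in the half-plane $\operatorname{Re}u<c$. Every $E_e$ is holomorphic in this half-plane. For $f$ holomorphic there, let $[f]$ be the row vector of divided differences
$$[f]_k=\frac1{2\pi \mathrm i}\oint\frac{f(u)\,du}{(u-x_1)\cdots(u-x_k)},\qquad k=1,\dots,N.$$
Clearly $[Xf]=0$. Let $[E]_B$ be the matrix with rows $[E_e]$, $e\in B$.

**Lemma 5.** *For every finite set $B$ of vertical edges, $P_{BR}[E]_R\to[E]_B$ as $L\to\infty$.*

*Proof.* Apply (8) to $e\in B$ in the whole rectangle. The functions on the top edges are divisible by $X$, so
$$[E_e]-\sum_{r\in R}P(e,r)[E_r]=[\varepsilon],\qquad \varepsilon=\sum_{i\le T}P\big(e,\langle i,L\rangle\big)E_{\langle i,L\rangle}.$$
If $e$ lies above row $T$, then $\varepsilon=0$. Otherwise apply (8) in the bottom $T$ rows at $u=c'$. Every $E$ that appears is negative there, so
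$$\sum_{i\le T}P\big(e,\langle i,L\rangle\big)\,|E_{\langle i,L\rangle}(c')|\le|E_e(c')|.$$
We have $E_{\langle i,L\rangle}=E_{\langle i,0\rangle}\,\rho_1\cdots\rho_L$, and $|\rho_a(u)|\le\rho_a(c)$ for $\operatorname{Re}u<c$. Hence on the circle
$$|\varepsilon(u)|\le C\prod_{a\le L}\frac{\rho_a(c)}{\rho_a(c')},$$
with $C$ independent of $L$. The right side of (3) is bounded below by a positive constant, because $y_a<\omega_1$ and $\inf(\eta_a-y_a)>0$. So the product tends to $0$. ∎

We need two determinants. Put $n_k=\prod_{l<k}(u-x_l)$. Any matrix with rows $[n_kf_k]$, $k=1,\dots,N$, is triangular with diagonal entries $f_k(x_k)$. Since $E_{\langle T+k,L\rangle}=n_k\,g_{T,L}/\prod_{l\le k}(u-\xi_l)$, we get
$$|\det[E]_R|=\prod_k\frac{g_{T,0}(x_k)\,g_{0,L}(x_k)}{\prod_{l\le k}(\xi_l-x_k)}\neq0 .$$

Next, $E_{(0,j)}=h_j/Y$ for $j\le N$, where
$$h_j=\prod_{i<j}(u-\eta_i)\prod_{j<i\le N}(u-y_i).$$
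Let $\Delta$ be the determinant of $h_1,\dots,h_N$ in the basis $1,u,\dots,u^{N-1}$, or equivalently in the basis $n_1,\dots,n_N$. The matrix $(h_j(y_i))$ is triangular, so $\Delta\prod_{i<j}(y_j-y_i)=\prod_jh_j(y_j)$. Cancelling in this polynomial identity gives
$$\Delta=\prod_{i<j}(\eta_i-y_j),\qquad \det[E]_S=\frac{\Delta}{\prod_kY(x_k)}\ne0 .$$

Take absolute values of determinants in $P_{SR}[E]_R\to[E]_S$ and use the formula for $Z_L$ in Lemma 3. This gives (5). In particular $0<Z<\infty$, so $\mathbb P_L\to\mathbb P$. Moreover,
$$P_{AR}P_{SR}^{-1}=\big(P_{AR}[E]_R\big)\big(P_{SR}[E]_R\big)^{-1}\longrightarrow M:=[E]_A[E]_S^{-1}.$$
By (7),
$$\mathbb P(A\text{ occupied})=\det(I-P_{AA}+MP_{SA}).\tag{10}$$

### Step 4. Interpolation

Fix $e=(t,a)$ and $e'=(t',a')$ in $A$. By the definition of $M$, the function $\sum_{s\in S}M(e',s)E_s$ is the unique combination of the $E_s$ with the same divided differences as $E_{e'}$. We now write it down.

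Let $U_0$ be the sum of the principal parts of $U=YE_{e'}/X$ at the zeros of $X$. Then $XU_0$ is a polynomial of degree less than $N$. As $\Delta\neq0$, the function $XU_0/Y$ is a combination of the $E_s$. It differs from $E_{e'}$ by $X(U-U_0)/Y$, whose divided differences vanish. Hence
$$\sum_{s\in S}M(e',s)E_s=XU_0/Y.$$
Now apply (9), and note that $P(e',e)=\delta_{e'e}$ when $t\le t'$. The $(e',e)$ entry of the matrix in (10) equals
$$\ell(U_0V)-\mathbf 1_{t>t'}\,\ell(UV).\tag{11}$$

It remains to see that (11) is $K(e,e')$. The function $U_0$ is holomorphic inside $\Gamma$, while $U-U_0$ is holomorphic outside $\Gamma$ and vanishes at infinity. By Cauchy's formula,
$$\frac1{2\pi \mathrm i}\oint_\Gamma\frac{U(u)}{u-v}\,du=U_0(v)-\mathbf 1_{v\text{ outside }\Gamma}\,U(v).\tag{12}$$
Therefore
$$K(e,e')=\frac1{2\pi \mathrm i}\oint_{\Gamma'}(U_0-\mathbf 1_{t>t'}U)\,V\,dv.$$
The poles of $V$ lie among $w_1,\dots,w_T$, the $y$'s and the $\eta$'s. The first factor creates no further pole outside $\Gamma'$:

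- If $t>t'$, the poles of $U_0-U$ lie inside $\Gamma$, hence inside $\Gamma'$.
- If $t\le t'$, then $U_0V$ is regular at each $x_k$, because both $UV=E_{e'}E_e^*$ and $(U-U_0)V$ are.

So the only poles of the integrand outside $\Gamma'$ are $\eta$'s. The integrand is $O(v^{-2})$, so the integral equals (11). This proves Theorem 1. ∎

**Remark.** The determinantal formulas for $G$ and $F$ are by-products. The first part of the proof of Lemma 3, with arbitrary sources at the bottom and sinks at the top, combines with (9) to give the Jacobi–Trudi formula for $G_{\nu/\lambda}$. For $T=0$ and $B=((0,\lambda_j+N+1-j))_{j=1}^N$, formula (8) gives $P_{BR}[E]_R=[E]_B$ exactly. Taking determinants gives $F_\lambda=\prod_{l\le k}(x_k-\xi_l)\det[E]_B$, which is the double alternant formula [ABPW, Theorem 3.9].

## 3. Proof of Theorem 2

Write $H(u)=\sum_pm_p\log|u-p|$, where $p$ runs over the five starred points. Note that $\sum_p m_p=0$.

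### (a) The critical point

Put
$$d(p,q)=\frac1{z-q}-\frac1{z-p}=\frac{q-p}{(z-p)(z-q)}.$$
The critical point equation $\sum_pm_p/(z-p)=0$ reads
$$d(x_*,y_*)=\alpha\,d(\eta_*,y_*)+\tau\,d(w_*,\omega_*).$$
The angle $\vartheta(p)=\arg(z-p)\in(0,\pi)$ increases with $p$. The arguments of $d(\eta_*,y_*)$, $d(x_*,y_*)$ and $d(w_*,\omega_*)$ are the negatives of
$$\vartheta(y_*)+\vartheta(\eta_*)-\pi\;<\;\vartheta(x_*)+\vartheta(y_*)\;<\;\vartheta(w_*)+\vartheta(\omega_*).$$
The outer two differ by less than $\pi$. So the middle vector lies strictly inside the cone spanned by the other two. This proves (a).

### (b) The limit

The parameters take finitely many values, which do not depend on $N$. Call a real point *near* $p$ if its distance to $p$ is positive and less than half the smallest gap between these values. Let $U,V$ be as in (4), for the shifted edges.

**Choice of contours.** Since $\sum m_p=0$, the function $\sum m_p/(u-p)$ has a nonzero real numerator of degree at most $3$. Its nonreal zero $z$ is therefore simple. So two short perpendicular segments cross at $z$, with $H<H(z)$ on the first and $H>H(z)$ on the second, except at $z$ itself.

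The function $H$ is harmonic wherever it is finite, including at $\infty$. By the maximum principle, each component of $\{H<H(z)\}$ contains a point $p$ with $m_p>0$. Within this set, join each end of the first segment by a polygonal path to a real point near such a $p$. Since $H(\bar u)=H(u)$, we can reflect any parts below $\mathbb R$ and push them slightly up. Each path then stays above $\mathbb R$ until its endpoint.

The segment, the two paths and their mirror images form a closed curve $\Gamma$. On it $H<H(z)$, except at $z$ and $\bar z$. In the same way the second segment gives a closed curve $\Gamma'$ on which $H>H(z)$, except at $z$ and $\bar z$. It crosses $\mathbb R$ near points with $m_p<0$.

Orient each curve so that it winds once around the real points between its two crossings. The curves need not be simple. "Inside" and "outside" will mean winding number $1$ and $0$.

The two curves meet only at $z$ and $\bar z$, where they cross at right angles. So the winding number of $\Gamma$ is constant on each half of $\Gamma'\setminus\{z,\bar z\}$, and the two values differ. Thus one half is inside $\Gamma$, the other is outside, and the four real crossings interlace.

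The signs of $m_p$ from left to right are $-,\,+,\,\operatorname{sgn}(1-\alpha),\,-,\,+$. Interlacing therefore forces the crossings to be, from left to right:

1. $\Gamma'$ near $x_*$;
2. $\Gamma$ near $w_*$, or possibly near $y_*$ if $\alpha<1$;
3. $\Gamma'$ near $\omega_*$, or possibly near $y_*$ if $\alpha>1$;
4. $\Gamma$ near $\eta_*$.

Let $N$ be large. If $\alpha<1$, the factor $Y$ cancels all poles of $U$ at $y$'s. If $\alpha>1$, the zeros of $E^*_e$ cancel all poles of $V$ at $y$'s. So in every case $\Gamma$ encloses exactly the poles of $U$ other than $x_*$, and $\Gamma'$ encloses exactly the poles of $V$ other than the $\eta$'s. In particular (12) holds for this $\Gamma$.

**Evaluation.** The product $U_0V$ is regular at $x_*$, because $V$ is divisible by $X$ there when $t+t_N\le T$. Hence, by (12),
$$\ell(U_0V)=\frac1{2\pi \mathrm i}\oint_{\Gamma'}U_0V\,dv=\frac1{(2\pi \mathrm i)^2}\oint_{\Gamma'}\oint_\Gamma\frac{U(u)V(v)}{u-v}\,du\,dv-\frac1{2\pi \mathrm i}\int_{\bar z}^zUV\,dv.\tag{13}$$
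The last integral runs along the half of $\Gamma'$ that passes near $x_*$.

The exponent of $u-p$ is $Nm_p+O(1)$ in $U$ and $-Nm_p+O(1)$ in $V$, where we set $m_p=0$ for unstarred parameter values. The contours avoid all parameter values, so
$$|U(u)V(v)|\le Ce^{N(H(u)-H(v))}\qquad\text{on }\Gamma\times\Gamma'.$$
The right side is at most $C$ and tends to $0$ almost everywhere. Also $1/|u-v|$ is integrable, because the contours cross at right angles. By dominated convergence, the double integral in (13) tends to $0$.

The product $UV=E_{e'}E^*_e$ does not depend on $N$ and is the integrand of (6). Recall that $K$ equals (11). For $t\le t'$, the last term of (13) is already $K^z$. For $t>t'$ we must subtract $\ell(UV)$, which is the sum of the residues of $UV$ at its poles other than the $\eta$'s. This moves the path to the right across exactly those poles, and again gives $K^z$. This proves (b).

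### (c) Existence of the process

On the window $\{-n,\dots,n\}^2$, the kernel $K^z$ involves only parameters with indices in $[-n,n]$. Keep these. Replace all the others by the parameters with index $0$, take those as the starred values, and choose $x_*$ below all parameters.

By Theorem 1 and part (b), the correlation functions of the shifted FG processes on this window converge to the principal minors of $K^z$. By inclusion–exclusion, their laws on the window converge to a probability law with these correlation functions. The limiting laws are consistent as $n$ varies. Kolmogorov's extension theorem gives the required process on $\mathbb Z^2$. ∎

## References

- **[ABPW]** A. Aggarwal, A. Borodin, L. Petrov, M. Wheeler, *Free fermion six vertex model: symmetric functions and random domino tilings*, Selecta Math. 29 (2023), article 36. Numbering follows arXiv:2109.06718.
- **[A]** T. Assiotis, *On some integrable models in inhomogeneous space*, arXiv:2310.18055.
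- **[BBG]** T. Berggren, A. Borodin, T. George, *Dimer models on astroidal zig-zag graphs*, arXiv:2605.03896.
- **[BCT]** C. Boutillier, D. Cimasoni, B. de Tilière, *Minimal bipartite dimers and higher genus Harnack curves*, arXiv:2112.12622.
- **[BHS]** D. Bump, A. Hardt, T. Scrimshaw, *Factorial Fock free fermions*, arXiv:2410.06582.
- **[BR]** A. Borodin, E. Rains, *Eynard–Mehta theorem, Schur process, and their Pfaffian analogs*, J. Stat. Phys. 121 (2005), 291–317.
- **[BT]** C. Boutillier, B. de Tilière, *Fock's dimer model on the Aztec diamond*, arXiv:2405.20284.
- **[dT]** B. de Tilière, *Quadri-tilings of the plane*, arXiv:math/0403324.
- **[EM]** B. Eynard, M. L. Mehta, *Matrices coupled in a chain: I. Eigenvalue correlations*, J. Phys. A 31 (1998), 4449–4456.
- **[HK]** A. M. Hamel, R. C. King, *Tokuyama's identity for factorial Schur functions*, arXiv:1501.03561.
- **[Ka]** M. Katori, *Determinantal martingales and correlations of noncolliding random walks*, arXiv:1307.1856.
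- **[Ke]** R. Kenyon, *The Laplacian and Dirac operators on critical planar graphs*, Invent. Math. 150 (2002), 409–439.
- **[M]** K. Motegi, *Izergin–Korepin analysis on the projected wavefunctions of the generalized free-fermion model*, arXiv:1704.03575.
- **[N]** S. Naprienko, *Free fermionic Schur functions*, arXiv:2301.12110.
- **[O]** A. Okounkov, *Symmetric functions and random partitions*, arXiv:math/0309074.
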